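\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of global well-posedness for the}
\smallskip
\centerline{\Large\bf 2D fractional Boussinesq equations}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\bf Abstract:}~~Ye and Xu proved that the two-dimensional Boussinesq
equations with dissipation $\Lambda^{\alpha}u$ and $\Lambda^{\beta}\theta$,
$0<\alpha,\beta<1$, are globally well-posed in $H^{s}$, $s>2$, when $\beta$
exceeds an explicit threshold. We give a short proof of their theorem, valid
in the larger range $\beta>\frac{4-2\alpha}{4+\alpha}$. One coupled estimate
leads from the basic energy bounds directly to $L^{r}$ bounds for the vorticity
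and the temperature gradient, with $r$ arbitrarily large. It needs no modified
vorticity, Besov space, iteration, logarithmic inequality or division into
cases.

\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76D03.

\vskip .3in
\section{Introduction}

This paper concerns the Cauchy problem for the two-dimensional (2D) Boussinesq
system with fractional dissipation,
\begin{equation}\label{B}
\left\{\begin{aligned}
&\partial_{t}u+(u\cdot\nabla)u+\Lambda^{\alpha}u+\nabla P=\theta e_{2},
\qquad x\in\R^{2},\ t>0,\\
&\partial_{t}\theta+(u\cdot\nabla)\theta+\Lambda^{\beta}\theta=0,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_{0}(x),\quad\theta(x,0)=\theta_{0}(x).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the temperature $\theta$ and the pressure
$P$. We write $e_{2}=(0,1)$, and $\Lambda^{\gamma}$ is the Fourier multiplier
with symbol $|\xi|^{\gamma}$. As in \cite{YX}, the viscosity and the
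diffusivity are set equal to one; other positive values only change the
constants below. The system describes flows driven by buoyancy, and its
inviscid version is a standard analogue of the axisymmetric 3D Euler equations
with swirl \cite{MB}. The obstacle to global regularity is the derivative on
the right of the equation for the vorticity
$\omega=\partial_{1}u_{2}-\partial_{2}u_{1}$,
\begin{equation}\label{vort}
\partial_{t}\omega+u\cdot\nabla\omega+\Lambda^{\alpha}\omega=\partial_{1}\theta.
\end{equation}

Chae \cite{Chae} and Hou and Li \cite{HL} showed that one full Laplacian
suffices for global regularity. Hmidi, Keraani and Rousset \cite{HKR1,HKR2}
reduced this to one dissipative term of order one, by combining $\omega$ with a
Riesz transform of $\theta$. The line $\alpha+\beta=1$ is regarded as critical.
It was studied by Jiu, Miao, Wu and Zhang \cite{JMWZ}, and most recently by Li,
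Wu, Xu and Ye \cite{LWXY}, who reach $\alpha>\frac{\sqrt{57}-5}{4}$. Even the
subcritical region $\alpha+\beta>1$, $0<\alpha,\beta<1$, is only partly
understood. Constantin and Vicol \cite{CV} used their nonlinear lower bounds
for $\Lambda^{\gamma}$ to treat
$$\beta>\frac{2}{2+\alpha}.$$
After work of Yang, Jiu and Wu \cite{YJW}, Ye and Xu \cite[Theorem 1.1]{YX}
obtained global well-posedness in $H^{s}$, $s>2$, for
\begin{equation}\label{YXrange}
\beta>\beta^{\ast}:=
\begin{cases}
\max\Big\{\dfrac23,\ \dfrac{4-\alpha^{2}}{4+3\alpha}\Big\},&0<\alpha\le\frac23,\\[2ex]
\dfrac{2-\alpha}{2},&\frac23\le\alpha<1.
\end{cases}
\end{equation}
Stefanov, Wu, Xu and Ye \cite{SWXY1} later settled the subcritical case for
$\alpha>\frac23$. In \cite{SWXY2} they considered $\alpha\le\frac23$ and
reached
$$\beta\ge\frac{4-2\alpha}{4+\alpha},$$
with a further improvement for $\alpha>\sqrt{13}-3$ under an extra
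integrability assumption on $\theta_{0}$.

Our purpose is to give a short, self-contained proof of the theorem of Ye and
Xu. We prove it in the following form.

\begin{thm}\label{Th1}
Suppose that $\alpha,\beta\in(0,1)$ and
\begin{equation}\label{cond}
\beta>\frac{4-2\alpha}{4+\alpha}.
\end{equation}
Let $s>2$ and $u_{0},\theta_{0}\in H^{s}(\R^{2})$, with $\nabla\cdot u_{0}=0$.
Then \eqref{B} has exactly one global solution satisfying, for every $T>0$,
\begin{align*}
u&\in C([0,T];H^{s}(\R^{2}))\cap L^{2}([0,T];H^{s+\frac{\alpha}{2}}(\R^{2})),\\
\theta&\in C([0,T];H^{s}(\R^{2}))\cap L^{2}([0,T];H^{s+\frac{\beta}{2}}(\R^{2})).
\end{align*}
\end{thm}

\begin{rem}\rm
Theorem \ref{Th1} contains \cite[Theorem 1.1]{YX} in full. Indeed,
\eqref{YXrange} implies \eqref{cond}, because both of the differences
\begin{gather*}
\frac{4-\alpha^{2}}{4+3\alpha}-\frac{4-2\alpha}{4+\alpha}
=\frac{\alpha^{2}(2-\alpha)}{(4+3\alpha)(4+\alpha)},\\
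\frac{2-\alpha}{2}-\frac{4-2\alpha}{4+\alpha}
=\frac{\alpha(2-\alpha)}{2(4+\alpha)}
\end{gather*}
are positive.
\end{rem}

\begin{rem}\rm
What is new is the proof, not the range of exponents. The threshold in
\eqref{cond} is that of \cite{SWXY2}, and the range \eqref{cond} is covered by
\cite{SWXY1} and \cite{SWXY2} together. We do not recover the case of equality
in \eqref{cond}, or the results of those papers below this threshold.
\end{rem}

We now compare the argument with the two closest ones. The proof in \cite{YX}
first bounds $\omega$ in $L^{2}$. This takes two cases, and the harder one uses
a modified vorticity $G$ and three commutator estimates. A pointwise argument
from \cite{CV}, which needs a logarithmic bound for $\nabla u$, then controls
$\omega$ and $\nabla\theta$ in $L^{\infty}$. The proof in
\cite[Section 2.1]{SWXY2} avoids $G$ and has three stages. It bounds $\omega$
in $L^{2}$ by a fractional commutator estimate and Besov interpolation, raises
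the Lebesgue exponent by an iteration, and finally applies the lower bounds of
\cite{CV}.

Here all these stages are replaced by one. For a large number $p$, put
\begin{equation}\label{exp}
q=p-\frac{\alpha}{2},\qquad m=\beta p,\qquad k=m-\beta.
\end{equation}
Starting only from the bounds for $\|u\|_{L^{2}}$ and
$\|\theta\|_{L^{2}\cap L^{\infty}}$, we show that
\begin{align}
\frac{d}{dt}\|\nabla\theta\|_{L^{k}}^{k}+c\|\nabla\theta\|_{L^{m}}^{m}
&\le C\|\omega\|_{L^{p}}^{p},\label{I}\\
\frac{d}{dt}\|\omega\|_{L^{q}}^{q}+c\|\omega\|_{L^{p}}^{p}
&\le C\|\omega\|_{L^{p}}^{q-2}\|\nabla\theta\|_{L^{m}}^{2-\alpha}.\label{II}
\end{align}
Condition \eqref{cond} says exactly that the right side of \eqref{II} is
sublinear in $\|\omega\|_{L^{p}}^{p}+\|\nabla\theta\|_{L^{m}}^{m}$. The
estimate therefore closes when a small multiple of \eqref{I} is added to
\eqref{II}. Since $p$ is as large as we like, the usual $H^{s}$ energy
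inequality finishes the proof.

Several ingredients are borrowed. The pointwise lower bounds, and the plan of
estimating $\omega$ and $\nabla\theta$ against each other, come from
\cite{CV}. Such lower bounds were integrated in an energy estimate by
Constantin, Tarfulea and Vicol \cite{CTV}. Moving $\frac{\alpha}{2}$
derivatives from $\partial_{1}\theta$ to the test function
$|\omega|^{q-2}\omega$ is done in \cite{YX} for $q=2$ and in \cite{SWXY2} for
$q>2$; see also \cite{LWXY} for a modified vorticity. The point of the present
proof is to use the dissipation in the $L^{q}$ estimate twice. One half absorbs
the derivatives that were moved, and the other half produces
$\|\omega\|_{L^{p}}^{p}$. Hence no earlier bound on $\omega$ is needed.

Section 2 contains the a priori estimates, and Section 3 deduces Theorem
\ref{Th1} from them. Two known lemmas on $\Lambda^{\gamma}$ are proved in the
Appendix.

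\vskip .3in
\section{A priori estimates}

For a scalar or vector function $v$ on $\R^{2}$, set
$$\delta_{h}v(x)=v(x+h)-v(x),\qquad
D_{\gamma}[v](x)=\int\frac{|\delta_{h}v(x)|^{2}}{|h|^{2+\gamma}}\,dh.$$
Integrals are over $\R^{2}$ in each variable. For $0<\gamma\le1$, rotation and
scaling give
$\int|e^{ih\cdot\xi}-1|^{2}|h|^{-2-\gamma}dh=|\xi|^{\gamma}/c_{\gamma}$ with
$c_{\gamma}>0$. Thus, by Plancherel's theorem,
\begin{equation}\label{Pl}
\int f\cdot\Lambda^{\gamma}g\,dx
=c_{\gamma}\iint\frac{\delta_{h}f\cdot\delta_{h}g}{|h|^{2+\gamma}}\,dx\,dh,
\qquad f,g\in H^{1}.
\end{equation}
The only non-elementary fact used in this section is that the Riesz transforms
are bounded on $L^{r}$ for $1<r<\infty$ \cite{Stein}. With
$\mathcal{R}=\partial_{1}\Lambda^{-1}$ and $\nabla\cdot u=0$, it gives
\begin{equation}\label{CZ}
\|\mathcal{R}f\|_{L^{r}}\le C\|f\|_{L^{r}},\qquad
\|\nabla u\|_{L^{r}}\le C\|\omega\|_{L^{r}}.
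\end{equation}

The first lemma is a form of the positivity lemma of C\'ordoba and C\'ordoba
\cite{CC}. The second is the nonlinear lower bound of Constantin and Vicol
\cite{CV}. Each is proved in a few lines in the Appendix.

\begin{lemma}\label{Lpos}
Let $0<\gamma<1$ and $2\le r<\infty$. For scalar or vector
$v\in H^{1}\cap L^{\infty}$,
$$\int|v|^{r-2}v\cdot\Lambda^{\gamma}v\,dx
\ge c_{\gamma}\int|v|^{r-2}D_{\gamma}[v]\,dx.$$
\end{lemma}

\begin{lemma}\label{LCV}
Let $\alpha,\beta\in(0,1)$ and $u,\theta\in H^{s}$, $s>2$. Then, at every point
of $\R^{2}$,
$$|\nabla\theta|^{2+\beta}\le C\|\theta\|_{L^{\infty}}^{\beta}D_{\beta}[\nabla\theta],
\qquad
|\omega|^{2+\frac{\alpha}{2}}\le C\|u\|_{L^{2}}^{\frac{\alpha}{2}}D_{\alpha}[\omega],$$
where $C$ is an absolute constant.
\end{lemma}

In the rest of this section, $\alpha,\beta\in(0,1)$, $s>2$, $T<\infty$, and
$(u,\theta)\in C([0,T);H^{s})$ solves \eqref{B}. The positive constants $c,C$
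may depend on $\alpha$, $\beta$, $T$, the data and the Lebesgue exponents, but
not on $t\in[0,T)$.

Since $H^{s-1}$ is an algebra contained in $H^{1}\cap L^{\infty}$, the
equations show that each of $v=\theta,\nabla\theta,\omega$ lies in
$$C([0,T);H^{1}\cap L^{\infty})\cap C^{1}([0,T);L^{2}).$$
We may therefore test the equation for $v$ with $|v|^{r-2}v\in H^{1}$ for any
$2\le r<\infty$. The transport term then vanishes because $\nabla\cdot u=0$.

\begin{lemma}\label{Lbasic}
For $0\le t<T$ and $2\le r\le\infty$,
$$\|\theta(t)\|_{L^{r}}\le\|\theta_{0}\|_{L^{r}},\qquad
\|u(t)\|_{L^{2}}\le\|u_{0}\|_{L^{2}}+T\|\theta_{0}\|_{L^{2}}.$$
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Lbasic}}]
For $r<\infty$, test the temperature equation with $|\theta|^{r-2}\theta$ and
use Lemma \ref{Lpos}. Then let $r\to\infty$. Testing the velocity equation with
$u$ gives
$\frac12\frac{d}{dt}\|u\|_{L^{2}}^{2}\le\|\theta_{0}\|_{L^{2}}\|u\|_{L^{2}}$,
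and hence the second bound.
\end{proof}

From now on $q,m,k$ are given by \eqref{exp}, and $p$ is so large that all
three exceed $2$. We begin with the temperature gradient.

\begin{lemma}\label{Ltemp}
Inequality \eqref{I} holds on $[0,T)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Ltemp}}]
Test the equation
$$(\partial_{t}+u\cdot\nabla+\Lambda^{\beta})\nabla\theta
=-\sum_{j=1}^{2}\partial_{j}\theta\,\nabla u_{j}$$
with $|\nabla\theta|^{k-2}\nabla\theta$. By Lemmas \ref{Lpos}--\ref{Lbasic},
the dissipative term is at least $c\int|\nabla\theta|^{k+\beta}dx$. Since
$k+\beta=m$ and $\frac1p+\frac km=1$, H\"older's inequality gives
$$\frac1k\frac{d}{dt}\|\nabla\theta\|_{L^{k}}^{k}+c\|\nabla\theta\|_{L^{m}}^{m}
\le\int|\nabla u||\nabla\theta|^{k}dx
\le\|\nabla u\|_{L^{p}}\|\nabla\theta\|_{L^{m}}^{k}.$$
By \eqref{CZ} and Young's inequality, the right side is at most
$\frac c2\|\nabla\theta\|_{L^{m}}^{m}+C\|\omega\|_{L^{p}}^{p}$.
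\end{proof}

The estimate for the vorticity is the main step.

\begin{lemma}\label{Lvort}
Assume \eqref{cond}. If $p$ is sufficiently large, then \eqref{II} holds on
$[0,T)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Lvort}}]
Put
$$F=|\omega|^{q-2}\omega,\qquad g=\mathcal{R}\theta,\qquad
\mathcal{D}=\int|\omega|^{q-2}D_{\alpha}[\omega]\,dx<\infty.$$
We test \eqref{vort} with $F$. Since $\partial_{1}\theta=\Lambda g$, Lemma
\ref{Lpos} and \eqref{Pl} with $\gamma=1$ yield
\begin{equation}\label{v1}
\frac1q\frac{d}{dt}\|\omega\|_{L^{q}}^{q}+c_{\alpha}\mathcal{D}
\le c_{1}\iint\frac{\delta_{h}F\,\delta_{h}g}{|h|^{3}}\,dx\,dh.
\end{equation}
By the mean value theorem,
$$|\delta_{h}F(x)|\le(q-1)\big(|\omega(x)|^{q-2}+|\omega(x+h)|^{q-2}\big)
|\delta_{h}\omega(x)|.$$
The two terms contribute equally, as the substitution $(x,h)\mapsto(x+h,-h)$
shows. So the right side of \eqref{v1} is at most
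\begin{equation}\label{v2}
C\iint|\omega(x)|^{q-2}\,\frac{|\delta_{h}\omega|}{|h|^{1+\frac{\alpha}{2}}}\,
\frac{|\delta_{h}g|}{|h|^{2-\frac{\alpha}{2}}}\,dx\,dh
\le\frac{c_{\alpha}}{2}\mathcal{D}+C\mathcal{E},
\end{equation}
where
$$\mathcal{E}=\iint|\omega(x)|^{q-2}\frac{|\delta_{h}g(x)|^{2}}{|h|^{4-\alpha}}\,dx\,dh.$$
Lemmas \ref{LCV} and \ref{Lbasic} give
$\mathcal{D}\ge c\int|\omega|^{q+\frac{\alpha}{2}}dx=c\|\omega\|_{L^{p}}^{p}$.
In view of \eqref{v1} and \eqref{v2}, it remains to show that
\begin{equation}\label{v3}
\mathcal{E}\le C\|\omega\|_{L^{p}}^{q-2}\|\nabla\theta\|_{L^{m}}^{2-\alpha}.
\end{equation}

Condition \eqref{cond} reads $2-\alpha<\beta(2+\frac{\alpha}{2})$. We can thus
fix $\sigma$, independent of $p$, with
$$2-\alpha<\sigma<\min\Big\{2,\ \beta\Big(2+\frac{\alpha}{2}\Big)\Big\}.$$
Define $b$ by
\begin{equation}\label{b}
\frac{2-\sigma}{b}=1-\frac{q-2}{p}-\frac{\sigma}{m}
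=\frac1p\Big(2+\frac{\alpha}{2}-\frac{\sigma}{\beta}\Big)>0.
\end{equation}
Then $b$ is a fixed positive multiple of $p$, so $2\le b<\infty$ for large $p$.
By \eqref{CZ} and Lemma \ref{Lbasic}, we have $\|\delta_{h}g\|_{L^{b}}\le C$
and
$$\|\delta_{h}g\|_{L^{m}}\le\min\big\{2\|g\|_{L^{m}},\,|h|\,\|\nabla g\|_{L^{m}}\big\}
\le C\min\{1,N|h|\},$$
where $N=\|\nabla\theta\|_{L^{m}}$. H\"older's inequality with the exponents in
\eqref{b} now gives
\begin{align*}
\int|\omega|^{q-2}|\delta_{h}g|^{2}dx
&\le\|\omega\|_{L^{p}}^{q-2}\|\delta_{h}g\|_{L^{m}}^{\sigma}
\|\delta_{h}g\|_{L^{b}}^{2-\sigma}\\
&\le C\|\omega\|_{L^{p}}^{q-2}\min\{1,N|h|\}^{\sigma}.
\end{align*}
Finally, since $\sigma>2-\alpha>0$,
$$\int\frac{\min\{1,N|h|\}^{\sigma}}{|h|^{4-\alpha}}\,dh
=2\pi\Big(\frac{1}{\sigma-2+\alpha}+\frac{1}{2-\alpha}\Big)N^{2-\alpha}.$$
This proves \eqref{v3}, and with it the lemma.
\end{proof}

Adding the two inequalities gives the global bound.

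\begin{lemma}\label{Lkey}
Assume \eqref{cond}. For every sufficiently large $r<\infty$, the threshold
depending only on $\alpha$ and $\beta$,
$$\sup_{0\le t<T}\big(\|\nabla u(t)\|_{L^{r}}+\|\nabla\theta(t)\|_{L^{r}}\big)<\infty.$$
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{Lkey}}]
Let $Z=\|\omega\|_{L^{p}}^{p}+\|\nabla\theta\|_{L^{m}}^{m}$. The right side of
\eqref{II} is at most $CZ^{\lambda}$, where, by \eqref{cond},
$$\lambda=\frac{q-2}{p}+\frac{2-\alpha}{m}
=1-\frac1p\Big(2+\frac{\alpha}{2}-\frac{2-\alpha}{\beta}\Big)\in(0,1).$$
Multiply \eqref{I} by a constant $\eta>0$ so small that its right side is at
most half of the term $c\|\omega\|_{L^{p}}^{p}$ in \eqref{II}. Adding the
result to \eqref{II}, we get
$$\frac{d}{dt}\big(\|\omega\|_{L^{q}}^{q}+\eta\|\nabla\theta\|_{L^{k}}^{k}\big)
\le CZ^{\lambda}-cZ\le\sup_{z\ge0}\,(Cz^{\lambda}-cz)<\infty.$$
The initial values are finite because $H^{s-1}\subset L^{2}\cap L^{\infty}$.
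Hence $\|\omega\|_{L^{q}}$ and $\|\nabla\theta\|_{L^{k}}$ are bounded on
$[0,T)$, for every large $p$. Given a large $r$, choose $p$ once so that $q=r$
and once so that $k=r$, and use \eqref{CZ}.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{Th1}}

What remains is the classical energy method (compare \cite[Chapter 3]{MB}). Let
$J=(1-\Delta)^{\frac12}$ and $\|f\|_{H^{s}}=\|J^{s}f\|_{L^{2}}$. We use the
Kato--Ponce inequality \cite{KP} in the following form (see \cite{KPV,Li}): if
$s>1$, $2<r<\infty$ and $\frac1r+\frac1{\bar r}=\frac12$, then
\begin{equation}\label{KP}
\|J^{s}(fg)-fJ^{s}g\|_{L^{2}}\le
C\big(\|\nabla f\|_{L^{r}}\|J^{s-1}g\|_{L^{\bar r}}
+\|J^{s}f\|_{L^{\bar r}}\|g\|_{L^{r}}\big).
\end{equation}
In this section the constants depend only on $\alpha,\beta,s,r$.

\begin{proof}[\textbf{Proof of Theorem \ref{Th1}}]
Write
$$U=(u,\theta),\qquad AU=(\Lambda^{\alpha}u,\Lambda^{\beta}\theta),\qquad
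V=H^{s+\frac{\alpha}{2}}\times H^{s+\frac{\beta}{2}}.$$
Let $\mathbb{P}$ act as the Leray projection on the velocity and as the
identity on the temperature. Then \eqref{B} becomes
\begin{equation}\label{U}
\partial_{t}U+\mathbb{P}(u\cdot\nabla U)+AU=\mathbb{P}(\theta e_{2},0),
\qquad\mathbb{P}U=U.
\end{equation}

\smallskip
\emph{The $H^{s}$ inequality.} Fix $r\ge4/\min\{\alpha,\beta\}$ large enough
for Lemma \ref{Lkey}. The function $W=J^{s}U$ satisfies
\begin{equation}\label{W}
\partial_{t}W+\mathbb{P}(u\cdot\nabla W)+AW=f
:=\mathbb{P}(J^{s}\theta e_{2},0)-\mathbb{P}[J^{s},u\cdot\nabla]U.
\end{equation}
By \eqref{KP} and the embeddings $H^{\frac2r}\subset L^{\bar r}$ and
$V\subset H^{s+\frac2r}$,
\begin{equation}\label{f}
\|f\|_{L^{2}}\le\|U\|_{H^{s}}+C\|\nabla U\|_{L^{r}}\|U\|_{V}.
\end{equation}
Also $\|U\|_{V}^{2}\le\|W\|_{L^{2}}^{2}+\langle AW,W\rangle$. Testing \eqref{W}
with $W$ and using Young's inequality therefore gives
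\begin{equation}\label{Hs}
\frac{d}{dt}\|U\|_{H^{s}}^{2}+\|U\|_{V}^{2}
\le C\big(1+\|\nabla U\|_{L^{r}}^{2}\big)\|U\|_{H^{s}}^{2}.
\end{equation}
We apply this computation first to smooth approximations, and then justify it
for their limit.

\smallskip
\emph{Local existence and uniqueness.} Let $\Pi_{n}$ be the Fourier projection
onto $\{|\xi|\le n\}$. Replace $\mathbb{P}$ by $\Pi_{n}\mathbb{P}$ in \eqref{U},
and $U_{0}$ by $\Pi_{n}U_{0}$. The result is an ordinary differential equation
in $\Pi_{n}\mathbb{P}L^{2}$, whose solution $U_{n}$ is smooth and obeys
\eqref{Hs}. Since $\|\nabla U_{n}\|_{L^{r}}\le C\|U_{n}\|_{H^{s}}$, there is
$\tau>0$, depending only on an upper bound for $\|U_{0}\|_{H^{s}}$, such that
$U_{n}$ is bounded in
$$L^{\infty}(0,\tau;H^{s})\cap L^{2}(0,\tau;V).$$
Then $\partial_{t}U_{n}$ is bounded in $L^{\infty}(0,\tau;H^{s-1})$. By the
Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in
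$C([0,\tau];H^{1}_{\rm loc})$. The limit $U$ solves \eqref{U} with datum
$U_{0}$ and has the same bounds. If $U'$ is another solution in
$L^{\infty}(0,\tau;H^{s})$, then
$$\frac{d}{dt}\|U-U'\|_{L^{2}}^{2}
\le2\big(1+\|\nabla U\|_{L^{\infty}}\big)\|U-U'\|_{L^{2}}^{2},$$
so the solution is unique.

\smallskip
\emph{Continuity in time.} By \eqref{f}, $f\in L^{2}(0,\tau;L^{2})$. Let
$W_{\varepsilon}=\phi_{\varepsilon}*W$, where $\phi_{\varepsilon}$ is a
standard mollifier in $x$. Friedrichs' lemma states that, for $u$ Lipschitz and
$W\in L^{2}$, the difference
$u\cdot\nabla W_{\varepsilon}-\phi_{\varepsilon}*(u\cdot\nabla W)$ is bounded
in $L^{2}$ by $C\|\nabla u\|_{L^{\infty}}\|W\|_{L^{2}}$ and tends to $0$ in
$L^{2}$. Thus $W_{\varepsilon}$ solves \eqref{W} with a right side
$f_{\varepsilon}$ that tends to $f$ in $L^{1}(0,\tau;L^{2})$. The $L^{2}$
estimate for this linear equation gives
$$\sup_{[0,\tau]}\|W_{\varepsilon}-W_{\varepsilon'}\|_{L^{2}}
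\le\|W_{\varepsilon}(0)-W_{\varepsilon'}(0)\|_{L^{2}}
+\|f_{\varepsilon}-f_{\varepsilon'}\|_{L^{1}(0,\tau;L^{2})}.$$
Hence $W_{\varepsilon}\to W$ in $C([0,\tau];L^{2})$, and
$U\in C([0,\tau];H^{s})$. As $U\in L^{2}(0,\tau;V)$, the energy identity for
$W_{\varepsilon}$ passes to the limit. So $\|U\|_{H^{s}}^{2}$ is absolutely
continuous and \eqref{Hs} holds for almost every $t$.

\smallskip
\emph{Global existence.} Suppose that the maximal time of existence $T^{\ast}$
is finite. Lemma \ref{Lkey} with $T=T^{\ast}$ bounds $\|\nabla U\|_{L^{r}}$ on
$[0,T^{\ast})$. By \eqref{Hs} and Gronwall's inequality, $\|U\|_{H^{s}}$ is
bounded there too. The local construction, restarted close to $T^{\ast}$, then
continues the solution past $T^{\ast}$, a contradiction. Therefore
$U\in C([0,T];H^{s})\cap L^{2}(0,T;V)$ for every $T>0$.
\end{proof}

\vskip .3in
\appendix
\section{The proof of Lemmas \ref{Lpos} and \ref{LCV}}

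\begin{proof}[\textbf{Proof of Lemma \ref{Lpos}}]
For any vectors $y$ and $z$,
\begin{align*}
\big(|y|^{r-2}y-|z|^{r-2}z\big)\cdot(y-z)
&=\tfrac12\big(|y|^{r-2}+|z|^{r-2}\big)|y-z|^{2}\\
&\quad+\tfrac12\big(|y|^{r-2}-|z|^{r-2}\big)\big(|y|^{2}-|z|^{2}\big),
\end{align*}
and the last term is nonnegative. Take $y=v(x+h)$ and $z=v(x)$. By \eqref{Pl},
$$\int|v|^{r-2}v\cdot\Lambda^{\gamma}v\,dx\ge\frac{c_{\gamma}}{2}
\iint\big(|v(x)|^{r-2}+|v(x+h)|^{r-2}\big)
\frac{|\delta_{h}v|^{2}}{|h|^{2+\gamma}}\,dx\,dh.$$
The two terms on the right are equal, by the substitution
$(x,h)\mapsto(x+h,-h)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{LCV}}]
Let $\phi\ge0$ be smooth, even and supported in the unit ball, with
$\int\phi=1$. Put $\phi_{\rho}=\rho^{-2}\phi(\cdot/\rho)$. Moving the
derivative onto $\phi_{\rho}$, we find that $|\phi_{\rho}*v|\le K\rho^{-j}$ for
all $\rho>0$, where
$$(v,j,K)=\big(\nabla\theta,\ 1,\ \|\nabla\phi\|_{L^{1}}\|\theta\|_{L^{\infty}}\big)
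\quad\text{or}\quad
\big(\omega,\ 2,\ \|\nabla\phi\|_{L^{2}}\|u\|_{L^{2}}\big).$$
If $v(x)=0$ there is nothing to prove. Otherwise $K>0$, and we choose $\rho$ so
that $K\rho^{-j}=\frac12|v(x)|$. Since
$\phi_{\rho}(h)\le\|\phi\|_{L^{\infty}}\rho^{\gamma}|h|^{-2-\gamma}$, Jensen's
inequality gives
\begin{align*}
\tfrac14|v(x)|^{2}\le|\phi_{\rho}*v(x)-v(x)|^{2}
&\le\int\phi_{\rho}(h)|\delta_{h}v(x)|^{2}dh\\
&\le\|\phi\|_{L^{\infty}}\rho^{\gamma}D_{\gamma}[v](x).
\end{align*}
Inserting the value of $\rho$, we obtain
$|v(x)|^{2+\gamma/j}\le CK^{\gamma/j}D_{\gamma}[v](x)$. Take $\gamma=\beta$ in
the first case and $\gamma=\alpha$ in the second.
\end{proof}

\vskip .3in
\end{document}
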